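\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spec}{\operatorname{sp}}

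\begin{document}
\title{The Steinhaus lattice problem with integer weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the integer-weighted form of the Steinhaus lattice problem in dimension three. There are two disjoint subsets of $\R^3$ such that every congruent copy of $\Z^3$ contains finitely many points of each, and exactly one more point of the first than of the second. For every $k\geq 2$ there is also a set which meets every copy of $\Z^3$ in a finite number of points congruent to $1$ modulo $k$. The proof rests on a $p$-adic bound for theta series of shifted lattices which is uniform in the conductor.
\end{abstract}

\maketitle

\section{Introduction And Statement Of Results}\label{sec:intro}

A theorem of Jackson and Mauldin \cite{JM} provides a subset of the plane which contains exactly one point of every congruent copy of $\Z^2$. This answered a question of Steinhaus from the 1950s (see \cite{Sierpinski}). The same question can be asked for $\Z^n\subset\R^n$. A half-open interval solves it for $n=1$, and there is no solution for $n\geq 4$ (see \cite{JMsurvey}). The case $n=3$ is open. Goldstein and Mauldin \cite{GM} derived from it a finite problem for each odd prime $p$, and gave a counting heuristic which suggests that these problems have no solution for large $p$.

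The indicator function $f$ of a Steinhaus set satisfies
\begin{equation}\label{eqn:steinhaus}
\sum_{x\in L}f(x)=1\qquad\text{for every congruent copy $L$ of $\Z^n$}.
\end{equation}
We consider these equations over the integers. Call $f:\R^n\to\Z$ an \emph{integral Steinhaus function} if it is nonzero at only finitely many points of each copy $L$ and satisfies \eqref{eqn:steinhaus}.

With real values, \eqref{eqn:steinhaus} is easy to solve (cf.\ \cite{KPg}). By Poisson summation, it holds for every Schwartz function whose Fourier transform equals $1$ at the origin and is supported in the open unit ball. Integer values meet two kinds of obstruction. The first is analytic: Kolountzakis and Wolff \cite{KW} showed that for $n\geq3$ every integrable solution agrees almost everywhere with a continuous function, so that none is integer-valued (see also \cite{KP}). The second is arithmetic, and comes from linear relations among the cosets of commensurable lattices. Kolountzakis \cite{Kol} found three lattices of equal covolume without a common fundamental domain, and Loukaki and Spyridakis \cite{LS} recently determined when this happens for three commensurable lattices. In \eqref{eqn:steinhaus} all rational rotations of $\Z^3$ occur at once, and their denominators are unbounded. We show that there is nevertheless a solution.

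\begin{theorem}\label{thm:main}
Integral Steinhaus functions on $\R^n$ exist if and only if $n\leq 3$. More precisely, the following hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For every integer $k\geq2$ there is an integral Steinhaus function
\[
f:\R^3\to\{0,\,1,\,1-k\}.
\]
In particular, the set $S=\{x:f(x)\neq0\}$ meets every congruent copy $L$ of $\Z^3$ in a finite set, and $\#(S\cap L)\equiv1\pmod k$.
\item Let $n\geq4$, and suppose that $f:\R^n\to\Z$ has finite support on every congruent copy of $\Z^n$. Then the sum of $f$ over some copy is even.
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The two sets in the abstract are $f^{-1}(1)$ and $f^{-1}(-1)$ for $k=2$.
\item The new statement is part (1). Part (2) is the known obstruction for $n\geq4$, written as a parity statement.
\item We do not decide whether $f$ can be chosen nonnegative, which is the original problem for $\Z^3$. Part (1) shows that this problem is solvable modulo every integer. Hence, unlike the case $n\geq 4$, it cannot be refuted by congruences among the numbers $\#(S\cap L)$.
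\end{enumerate}
\end{remarks}

As in \cite{JM}, we first solve the problem on $\Q^3$, enlarging the denominators step by step, and then pass to $\R^3$ by transfinite recursion. The main work lies in the first stage. Suppose that a rational linear combination $\varphi$ of indicator functions of copies of $\Z^3$ happens to be integer-valued. If \eqref{eqn:steinhaus} is solvable in integers, then the sum of the coefficients must be an integer. We attach to $\varphi$ a combination of theta series of shifted lattices. Its expansion at one cusp is integral, and the sum in question is its constant term at another cusp. In Section \ref{sec:theta} we show that the exponent of an odd prime $p$ in the denominator of this term is at most the weight divided by $p-1$, whatever the conductors of the shifted lattices. In weight $3/2$ this is less than $1$.

This removes every finite obstruction, but a function chosen at one step must still be compatible with all later steps. In Sections \ref{sec:local} and \ref{sec:global} we prove that finitely many conditions guarantee this. Here we use a rigidity theorem of Chai \cite{Chai}, together with the bound of Section \ref{sec:theta} in arbitrarily high dimension. The proof is completed in Section \ref{sec:proof}.

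\section{Preliminaries}\label{sec:prelim}

We write $Q(x)=x\cdot x=x_1^2+\dots+x_n^2$, and $\one_M$ for the indicator function of a set $M$. Let $p$ be a prime and put $\Lambda=\Z_p^n$. For $K=\Q$ or $\Q_p$, let $\cS_n(K)$ be the space of locally constant, compactly supported functions $\Q_p^n\to K$. A function is \emph{$p$-integral} on a set if its values there lie in $\Z_p$. We put
\[
\|\varphi\|:=\sup_x|\varphi(x)|_p,\qquad I(\varphi):=\int_{\Q_p^n}\varphi(x)\,dx,
\]
where $\Lambda$ has volume $1$. For $\varphi\in\cS_n(K)$ the integral is a finite sum.

Let $\e(t):=e^{2\pi it}$, and let $\e_p$ be the character of $\Q_p/\Z_p$ which agrees with $\e$ on $\Z[1/p]$. After fixing an identification of the $p$-power roots of unity, we regard
\[
\widehat\varphi(\xi):=\int_{\Q_p^n}\varphi(x)\e_p(-x\cdot\xi)\,dx
\]
as a function with values in $K':=K(\mu_{p^\infty})$. The transform and its inverse are given by finite sums with coefficients in $\Z[1/p,\mu_{p^\infty}]$. We have $\operatorname{Gal}(K'/K)=\{\sigma_u:u\in\Z_p^\times\}$, and a $K'$-valued function $\varphi$ is $K$-valued if and only if
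\begin{equation}\label{eqn:galois}
\sigma_u\big(\widehat\varphi(\xi)\big)=\widehat\varphi(u\xi)\qquad\text{for all $u$ and $\xi$}.
\end{equation}
For a subspace $Y\subseteq\cS_n(K)$, let $\spec(Y)$ be the set of $\xi$ such that $\widehat\varphi(\xi)\neq0$ for some $\varphi\in Y$. It is open, and it is stable under $\Z_p^\times$ by \eqref{eqn:galois}. We record two standard consequences of Fourier inversion.

\begin{lemma}\label{lem:spectrum}
Let $Y\subseteq\cS_n(K)$ be a translation-invariant subspace. If $\varphi\in\cS_n(K)$ and $\widehat\varphi$ vanishes outside $\spec(Y)$, then $\varphi\in Y$.
\end{lemma}

\begin{proof}
The Fourier transform of $Y\otimes K'$ is stable under multiplication by characters. On a compact set, every locally constant function is a finite linear combination of characters. Hence this space contains the indicator function of every ball on which some $\widehat\psi$, $\psi\in Y$, is nowhere zero. The support of $\widehat\varphi$ is a finite disjoint union of such balls, and we may choose them so that $\widehat\varphi$ is constant on each. Thus $\varphi\in(Y\otimes K')\cap\cS_n(K)=Y$.
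\end{proof}

\begin{lemma}\label{lem:projector}
Let $Y\subseteq\cS_n(\Q)$ be a translation-invariant subspace and let $B=p^{-r}\Lambda$. There is a linear map $P:Y\to Y$ with the following properties.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Every $P\varphi$ vanishes outside $B$.
\item If $\ell\neq p$ is prime and $\varphi\in Y$ is $\ell$-integral outside $B$, then $\varphi-P\varphi$ is $\ell$-integral everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi$ be the union of the cosets of $p^r\Lambda$ which are contained in $\spec(Y)$. Write $\varphi_B:=\one_B\varphi$, so that $\widehat{\varphi_B}$ is $p^r\Lambda$-periodic, and define $P\varphi$ by $\widehat{P\varphi}=\one_\Xi\,\widehat{\varphi_B}$. Then $P\varphi$ vanishes outside $B$. It is $\Q$-valued by \eqref{eqn:galois}, since $\Xi$ is stable under $\Z_p^\times$, and it lies in $Y$ by Lemma \ref{lem:spectrum}.

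In (2), the function $\varphi-\varphi_B$ is $\ell$-integral, so its transform takes values in $\Z_{(\ell)}[\mu_{p^\infty}]$. Every coset of $p^r\Lambda$ outside $\Xi$ contains a point $\xi$ with $\widehat\varphi(\xi)=0$. The value of $\widehat{\varphi_B}$ on this coset therefore lies in $\Z_{(\ell)}[\mu_{p^\infty}]$. By inversion, $\varphi_B-P\varphi$ is $\ell$-integral, and so is $\varphi-P\varphi$.
\end{proof}

We next collect the facts about modular forms that we need. Let $\HH$ be the upper half plane, put $q^t:=e^{\pi itz}$, and let
\[
\Gamma:=\left\{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z): ab\equiv cd\equiv0\pmod 2\right\}
\]
be the theta group. Membership in $\Gamma$ depends only on $\gamma$ modulo $2$. The group contains $\gamma_0:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and has the two cusps $\infty$ and $1$. For a function $G$ of weight $w$ we write $(G|\gamma)(z):=(cz+d)^{-w}G(\gamma z)$. Put
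\[
\vartheta(z):=\sum_{j\in\Z}q^{j^2},\qquad D(z):=q\prod_{j\geq1}\big((1-q^{2j-1})(1-q^{4j})\big)^8.
\]
Both $\vartheta^8$ and $D$ are modular forms of weight $4$ on $\Gamma$. The form $D$ has no zero on $\HH$ or at the cusp $1$. Every holomorphic modular form of weight $4s$ on $\Gamma$ is a homogeneous polynomial of degree $s$ in $\vartheta^8$ and $D$ (see \cite[Chapter 7]{CS}).

For $\alpha,\beta\in\Q^n$ define
\[
\Theta_{\alpha,\beta}(z):=\e\!\left(-\tfrac12\alpha\cdot\beta\right)\sum_{x\in\Z^n+\alpha}\e(x\cdot\beta)q^{Q(x)}.
\]
The transformation law of Jacobi's theta function \cite[Chapter I, Theorem 7.1]{Mumford}, applied in each coordinate, gives
\begin{equation}\label{eqn:jacobi}
\Theta_{\alpha,\beta}|\gamma=\varepsilon_\gamma\,\Theta_{a\alpha+c\beta,\;b\alpha+d\beta}\qquad(\gamma\in\Gamma).
\end{equation}
Here the weight is $n/2$, and $\varepsilon_\gamma$ is an eighth root of unity which does not depend on $\alpha$ or $\beta$.

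\section{Bound On The Constant Term}\label{sec:theta}

Let $X_n^0\subseteq\cS_n(\Q)$ be the $\Q$-span of the functions $\one_{g\Lambda+t}$, where $g\in\Or_n(\Q_p)$ and $t\in\Q_p^n$. Each lattice $g\Lambda$ is self-dual, so the transform of $\one_{g\Lambda+t}$ is supported on $g\Lambda$. Hence
\begin{equation}\label{eqn:cone}
\varphi\in X_n^0,\quad\widehat\varphi(\xi)\neq0\quad\Longrightarrow\quad Q(\xi)\in\Z_p.
\end{equation}
The goal of this section is the following estimate.

\begin{theorem}\label{thm:bound}
Let $p$ be odd and $n\geq1$. If $\varphi\in X_n^0$ is integer-valued, then
\[
\ord_p I(\varphi)\geq-\frac{n}{2(p-1)}.
\]
\end{theorem}

\begin{remark}
For modular forms on $\Gamma_0(p)$, a comparison of this type between the two cusps is due to Deligne and Rapoport \cite[VII.3]{DR}. We need it for arbitrary $p$-power level and give a direct proof. The device of multiplying by an auxiliary form of level $p$ and descending to level prime to $p$ goes back to Serre \cite{Serre}.
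\end{remark}

Fix $\varphi$ as in the theorem, and choose $r\geq1$ such that $\varphi$ is supported on $p^{-r}\Lambda$ and is $p^r\Lambda$-periodic. For any function $\psi$ with these two properties put
\[
\theta_\psi(z):=\sum_{x\in p^{-r}\Z^n}\psi(x)q^{Q(x)}.
\]
This is a linear combination of the theta series of the shifted lattices $p^r\Z^n+\nu$. We work with $F:=\theta_\varphi^8$, which has weight $4n$.

Fix an extension $v$ of $\ord_p$ to $\overline\Q$. All series below are Laurent series in a fractional power of $q$, with coefficients in a number field and with bounded denominators. For such a series $G$, let $v(G)$ be the least valuation of a coefficient. Gauss's lemma gives $v(GH)=v(G)+v(H)$.

\begin{lemma}\label{lem:F}
There are only finitely many functions $F|\gamma$ with $\gamma\in\Gamma$. Each is a holomorphic modular form on a congruence subgroup, and its coefficients lie in a cyclotomic field and have bounded denominators. Moreover:
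\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item the constant term of $F|\gamma_0$ is $I(\varphi)^8$;
\item if $p\nmid a$, then $v(F|\gamma)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi$ is a linear combination, with cyclotomic coefficients, of the functions
\[
\psi(x)=\one_{\Lambda+\alpha}(x)\e_p(x\cdot\beta),\qquad\alpha,\beta\in p^{-r}\Z^n,
\]
and $\theta_\psi=\e(\frac12\alpha\cdot\beta)\Theta_{\alpha,\beta}$. The function $\Theta_{\alpha,\beta}$ is unchanged when $\alpha$ and $\beta$ are shifted by elements of $2p^r\Z^n$. By \eqref{eqn:jacobi}, $F|\gamma$ therefore depends only on $\gamma$ modulo $2p^{2r}$, and its coefficients have the stated form. It is holomorphic at all cusps because $\theta_\varphi(z)=O(1+(\operatorname{Im}z)^{-n/2})$.

Put $\alpha'=a\alpha+c\beta$ and $\beta'=b\alpha+d\beta$. Then \eqref{eqn:jacobi} reads
\begin{equation}\label{eqn:psi}
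\theta_\psi|\gamma=\varepsilon_\gamma\,\e\!\left(-\tfrac{ab}2Q(\alpha)-bc\,\alpha\cdot\beta-\tfrac{cd}2Q(\beta)\right)\sum_{x\in\Z^n+\alpha'}\e(x\cdot\beta')q^{Q(x)}.
\end{equation}

(1) We have $\widehat\psi(\xi)=\one_{\Lambda+\beta}(\xi)\e_p(\alpha\cdot(\beta-\xi))$. For $\gamma=\gamma_0$, the right side of \eqref{eqn:psi} is thus $\varepsilon_{\gamma_0}\theta_{\widehat\psi}$. By linearity $F|\gamma_0=\theta_{\widehat\varphi}^8$, and $\widehat\varphi(0)=I(\varphi)$.

(2) By \eqref{eqn:cone}, only integral powers of $q$ occur in $\theta_{\widehat\varphi}$. So $F|\gamma_0$ has period $2$, which means that $F$ is invariant under the matrices $\left(\begin{smallmatrix}1&0\\2j&1\end{smallmatrix}\right)$, $j\in\Z$. Left multiplication by such a matrix replaces $c$ by $c+2ja$. Since $p\nmid2a$, we may assume that $p^{2r}\mid c$.

Now $ad\equiv1\pmod{p^{2r}}$ and $\alpha'\equiv a\alpha\pmod{\Z^n}$, while $bc\,\alpha\cdot\beta$ and $\frac{cd}2Q(\beta)$ are integers. Choose $h\in\Z$ with $2h\equiv bd\pmod{p^{2r}}$. For $x=a\alpha+y$ with $y\in\Z^n$ we have
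\[
hQ(x)\equiv\tfrac{ab}2Q(\alpha)+b\,\alpha\cdot y=b\,x\cdot\alpha-\tfrac{ab}2Q(\alpha)\pmod\Z.
\]
Also, a vector $x\in p^{-r}\Z^n$ lies in $\Z^n+a\alpha$ exactly when $dx\in\Lambda+\alpha$. Hence \eqref{eqn:psi} becomes
\[
\theta_\psi|\gamma=\varepsilon_\gamma\sum_{x\in p^{-r}\Z^n}\e\big(hQ(x)\big)\psi(dx)q^{Q(x)}
\]
(cf.\ \cite[Proposition 2.1]{Shimura}). By linearity the same formula holds for $\varphi$, and then its coefficients are algebraic integers.
\end{proof}

Our auxiliary function is $E(z):=D(z/p)/D(z)^p$, which has weight $-4(p-1)$.

\begin{lemma}\label{lem:E}
There are only finitely many functions $E|\gamma$ with $\gamma\in\Gamma$. Each is holomorphic on $\HH$ and at the cusp $1$. Moreover:
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item if $p\mid a$, then $E|\gamma\in p^4(1+q\Z[[q]])$;
\item if $p\nmid a$, then $v(E|\gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
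Write
\[
\begin{pmatrix}1&0\\0&p\end{pmatrix}\gamma=\gamma'\begin{pmatrix}a_1&b_1\\0&d_1\end{pmatrix},\qquad\gamma'\in\SL_2(\Z),\quad a_1=\gcd(a,p),\quad a_1d_1=p.
\]
We may change $b_1$ by multiples of the odd number $d_1$, so we take $b_1$ even with $0\leq b_1<2d_1$. Then $\gamma'\equiv\gamma\pmod2$, so $\gamma'\in\Gamma$. The modularity of $D$ gives
\[
(E|\gamma)(z)=a_1^4\,D\!\left(\frac{a_1z+b_1}{d_1}\right)D(z)^{-p}.
\]
All claims follow, since $D\in q(1+q\Z[[q]])$ and $D$ does not vanish on $\HH$ or at the cusp $1$.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $G\neq0$ have weight $-4s$ on $\Gamma$, where $s\geq1$. Suppose that $G$ is holomorphic on $\HH$ and at the cusp $1$, and that its expansion at $\infty$ is a series of the kind described above. Then some negative power of $q$ has a coefficient of valuation $v(G)$.
\end{lemma}

\begin{proof}
The product of $G$ with a large power of $D$ is a holomorphic modular form. Hence $G$ is a finite sum
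\[
G=\sum_{j\geq0}c_j\vartheta^{8j}D^{-s-j},\qquad\text{where}\quad\vartheta^{8j}D^{-s-j}\in q^{-s-j}(1+q\Z[[q]]).
\]
By triangularity, every $c_j$ is an integral linear combination of coefficients of negative powers of $q$. The same is then true of every coefficient of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose that the bound fails. Then there are positive integers $M$ and $N$ with
\[
\frac n{p-1}<\frac NM<-2\ord_pI(\varphi).
\]
Put $H:=F^ME^N$. Its weight $4nM-4(p-1)N$ is negative. Lemmas \ref{lem:F} (1) and \ref{lem:E} (1) give
\[
v(H|\gamma_0)\leq8M\ord_pI(\varphi)+4N<0.
\]
Let $H_1,\dots,H_s$ be the distinct functions $H|\gamma$, $\gamma\in\Gamma$. Let $\mu<0$ be the least of their valuations, and number them so that it is attained exactly by $H_1,\dots,H_t$. When $p\nmid a$ we have $v(H|\gamma)\geq0$. Each of $H_1,\dots,H_t$ therefore comes from a matrix with $p\mid a$, and so contains no negative power of $q$.

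Let $G$ be the $t$th elementary symmetric function of $H_1,\dots,H_s$. It is modular on $\Gamma$, of negative weight divisible by $4$, and holomorphic on $\HH$ and at the cusp $1$. We have
\[
v(H_1\cdots H_t)=t\mu,\qquad v(G-H_1\cdots H_t)>t\mu.
\]
Thus $v(G)=t\mu$, while the coefficient of every negative power of $q$ in $G$ has valuation greater than $t\mu$. This contradicts Lemma \ref{lem:negative}.
\end{proof}

\section{The Local Conditions}\label{sec:local}

Let $X_n$ be the closure of $X_n^0$ in the space of bounded continuous functions $\Q_p^n\to\Q_p$, with the norm $\|\cdot\|$. It is a $\Q_p$-vector space which is stable under translations, under $\Or_n(\Q_p)$, and under dilations by $\Z_p^\times$. If $\varphi\in X_m$ and $\psi\in X_n$, then $\varphi\otimes\psi\in X_{m+n}$, because this holds for the generators.

Let $p$ be odd. By Theorem \ref{thm:bound}, $I$ extends to a bounded translation-invariant functional on $X_n$, which we again call $I$. On $X_n\cap\cS_n(\Q_p)$ it is still the integral. Indeed, a suitable finite sum of translates of such a function is a multiple of $\one_{p^{-r}\Lambda}$ for some $r\geq0$, and the two functionals agree on $\one_{p^{-r}\Lambda}\in X_n^0$. Since $3/(2(p-1))<1$, we have
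\begin{equation}\label{eqn:normone}
|I(\varphi)|_p\leq\|\varphi\|\qquad(\varphi\in X_3).
\end{equation}

For every prime $p$ we now put
\[
W_p:=X_3\cap\cS_3(\Q).
\]
Let $B=p^{-r}\Z_p^3$ with $r\geq0$, and let $W_p(B)$ be the space of functions in $W_p$ which vanish outside $B$. If $\varphi\in W_p$ is $p$-integral outside $B$, then its reduction modulo $\Z_p$ is a locally constant function $B\to\Q_p/\Z_p$. Let $A_p(B)$ be the group of these reductions. As $W_p$ is dense in $X_3$, we obtain the same group if we allow all $\varphi\in X_3$.

\begin{proposition}\label{prop:local}
The space $W_p(B)$ is finite-dimensional, and its image has finite index in $A_p(B)$. If $r=0$, then $W_p(B)=\Q\one_B$ and the index is $1$.
\end{proposition}

We divide the proof into three cases.

\subsection{\texorpdfstring{$\mathbf{p=2}$}{p=2}}
If a sum of three squares in $\Z_2$ is divisible by $4$, then all three are even. Hence $\Z_2^3=\{x\in\Q_2^3:Q(x)\in\Z_2\}$, and this lattice is preserved by $\Or_3(\Q_2)$. So $W_2$ is the space of all $\Z_2^3$-periodic functions in $\cS_3(\Q)$. In particular \eqref{eqn:normone} also holds on $W_2$. The proposition follows because $\one_B\varphi\in W_2(B)$ for every $\varphi\in W_2$.

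\subsection{\texorpdfstring{$\mathbf{p\geq3}$ and $\mathbf{r=0}$}{p odd and r=0}}
The group $A_p(B)$ contains the constants and is stable under translation by $B=\Z_p^3$. By \eqref{eqn:normone}, $I$ induces a translation-invariant homomorphism $A_p(B)\to\Q_p/\Z_p$, and this sends each constant to itself.

Suppose that $A_p(B)$ contains a nonconstant function. Modulo the constants, its translates generate a nonzero finite $p$-group, on which $B$ acts through a finite $p$-group. This action has a nonzero fixed point. So there is a nonconstant $\varphi\in A_p(B)$ such that $\varphi(\cdot+t)-\varphi$ is a constant $c(t)$ for every $t\in B$. Applying $I$ gives $c(t)=0$ for all $t$, a contradiction. Thus $A_p(B)$ consists of the constants. Applying this to all rational multiples of an element of $W_p(B)$, we get $W_p(B)=\Q\one_B$.

\subsection{\texorpdfstring{$\mathbf{p\geq3}$ and $\mathbf{r\geq1}$}{p odd and r positive}}
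For a field $\mathbf k$ of characteristic $p$, let $\mathbf k[[B]]\cong\mathbf k[[T_1,T_2,T_3]]$ be the completed group algebra of $B$, and write $[b]$ for the element corresponding to $b\in B$. We use the following special case of Chai's rigidity theorem, in which the formal group is a formal torus and the acting group consists of scalars.

\begin{theorem}[{Chai \cite[Theorem 4.3]{Chai}}]\label{thm:chai}
Let $\mathfrak P$ be a prime ideal of $\overline\F_p[[B]]$ which is stable under $[b]\mapsto[ub]$ for all $u$ in an open subgroup of $\Z_p^\times$. Then $\mathfrak P$ defines a formal subtorus. That is, $B_0:=\{b\in B:[b]-1\in\mathfrak P\}$ is a saturated $\Z_p$-submodule of $B$, and $\mathfrak P$ is generated by the elements $[b]-1$ with $b\in B_0$.
\end{theorem}

We also use the fact that, for $n\geq3$, products of skew-symmetric matrices span $M_n(\Q_p)$. Indeed, the matrix units satisfy
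\begin{equation}\label{eqn:skew}
E_{il}=(E_{ij}-E_{ji})(E_{jl}-E_{lj}),\qquad E_{ii}=E_{il}E_{li}\qquad(i,j,l\text{ distinct}).
\end{equation}

\begin{lemma}\label{lem:torsion}
The $p$-torsion subgroup of $A_p(B)$ is finite.
\end{lemma}

\begin{proof}
After multiplying by $p$, we identify this subgroup with the space $Z$ of reductions modulo $p$ of those $\varphi\in X_3$ which take values in $\Z_p$ on $B$ and in $p\Z_p$ outside $B$. It is a space of locally constant functions $B\to\F_p$.

The function $\one_{p\Lambda}$ does not lie in $Z$. Otherwise the sum of $p^3$ translates of a lift $\varphi$ would be congruent to $\one_\Lambda$ modulo $p$. By \eqref{eqn:normone} we would have $I(\varphi)\in\Z_p$ and $p^3I(\varphi)\equiv1\pmod p$, which is absurd.

The linear dual of the space of locally constant functions $B\to\F_p$ is $\F_p[[B]]$. Since $Z$ is a proper translation-invariant subspace, its annihilator $J$ is a nonzero ideal. This ideal is stable under $G:=\Z_p^\times\cdot\SO_3(\Z_p)$. It suffices to show that $J$ has finite codimension.

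Let $\mathfrak P$ be one of the finitely many minimal primes over $J\,\overline\F_p[[B]]$. Its stabilizer has finite index in $G$, so it contains the $M$th power of every element of $G$ for some $M\geq1$. It therefore contains an open subgroup of $\Z_p^\times$. For some $j\geq 1$, it also contains $\exp(p^jT)$ for every skew-symmetric $T\in M_3(\Z_p)$. Let $B_0$ be as in Theorem \ref{thm:chai}. The space $\Q_pB_0$ is stable under these exponentials, hence under their logarithms, and hence under $M_3(\Q_p)$ by \eqref{eqn:skew}. So $B_0=0$ or $B_0=B$. The first case is excluded because $J\neq0$. Thus $\mathfrak P$ is the maximal ideal, and $J\,\overline\F_p[[B]]$ contains a power of it. By faithful flatness, $J$ contains a power of the maximal ideal of $\F_p[[B]]$.
\end{proof}

Lemma \ref{lem:torsion} shows that $A_p(B)$ is the sum of a finite group and a divisible group. To identify the divisible part, we must show that passing to the closure creates no functions which are locally linear but not locally constant. Put
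\[
Y_n:=\{\chi\in\cS_n(\Q_p):x_j\chi\in X_n\text{ for }1\leq j\leq n\}.
\]

\begin{lemma}\label{lem:rotate}
Let $n\geq3$ and $\chi_0,\dots,\chi_n\in\cS_n(\Q_p)$. If $u=\chi_0+\sum_{i=1}^nx_i\chi_i$ lies in $X_n$, then $\chi_1,\dots,\chi_n\in Y_n$.
\end{lemma}

\begin{proof}
Let $G_0$ be an open subgroup of $\SO_n(\Z_p)$ which fixes every $\chi_i$. For $g\in G_0$, the space $X_n$ contains
\[
u(gx)-u(x)=\sum_{i=1}^n\big((g-1)x\big)_i\,\chi_i(x).
\]
The span of the matrices $g-1$ is closed under multiplication, because $(g-1)(h-1)=(gh-1)-(g-1)-(h-1)$. It therefore contains $\log g$ for $g$ near $1$, and hence every skew-symmetric matrix. By \eqref{eqn:skew} it is all of $M_n(\Q_p)$. Taking the matrix $E_{ij}$ shows that $x_j\chi_i\in X_n$.
\end{proof}

The next lemma is the reason for proving Theorem \ref{thm:bound} in all dimensions.

\begin{lemma}\label{lem:nolinear}
We have $Y_3=0$.
\end{lemma}

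\begin{proof}
Let $\chi\in Y_n$. If $t$ is a period of $\chi$, then translating $x_1\chi$ by $t$ changes it by $t_1\chi$. Hence $Y_n\subseteq X_n$. It follows that $Y_n$ is translation-invariant. It is also stable under $\Or_n(\Q_p)$, and so is $\spec(Y_n)$.

Suppose that $0\neq\chi\in Y_3$. Choose $\xi\neq0$ with $\widehat\chi(\xi)\neq0$, and an integer $s\geq1$ with $sQ(\xi)\in\Z_p$. Put $n=3s+3$ and
\[
\Phi:=\chi^{\otimes s}\otimes\one_{\Z_p^3}.
\]
Then $x_1\Phi\in X_n$, so $\Phi\in Y_n$ by Lemma \ref{lem:rotate}. Thus $\spec(Y_n)$ contains the nonzero vectors $(\xi,\dots,\xi,\eta)$ with $\eta\in\Z_p^3$. As $p$ is odd, every element of $\Z_p$ is a sum of three squares in $\Z_p$, so the norms of these vectors run through $\Z_p$. By Witt's theorem, $\spec(Y_n)$ contains every nonzero vector whose norm lies in $\Z_p$. In particular it contains $\Lambda\setminus\{0\}$, where now $\Lambda=\Z_p^n$.

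For $t\in\Q_p^n$, the transform of $\one_{\Lambda+t}-\one_\Lambda$ vanishes outside $\Lambda\setminus\{0\}$. This function therefore lies in $Y_n$ by Lemma \ref{lem:spectrum}. Put $w:=x_1\one_\Lambda$. Then
\[
w_t:=w(\cdot-t)-w=x_1(\one_{\Lambda+t}-\one_\Lambda)-t_1\one_{\Lambda+t}
\]
lies in $X_n$, and $\|w_t\|\leq1$. Since $w_{t+t'}=w_t(\cdot-t')+w_{t'}$, the map $t\mapsto I(w_t)$ is additive. For the first unit vector $e_1$ we have $w_{e_1}=-\one_\Lambda$. Hence
\[
I\big(w_{p^{-j}e_1}\big)=-p^{-j}\qquad(j\geq0).
\]
This contradicts the boundedness of $I$ on $X_n$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $U$ be the space of functions in $X_3$ which vanish outside $B$. Then $U$ is finite-dimensional and $U=W_p(B)\otimes\Q_p$.
\end{lemma}

\begin{proof}
A subspace of $U$ of dimension $d$ reduces to a subgroup $(\Q_p/\Z_p)^d$ of $A_p(B)$. So $U$ is finite-dimensional by Lemma \ref{lem:torsion}.

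The group $B$ acts continuously on $U$ by translations. The finitely many eigencharacters $B\to\overline\Q_p^{\,\times}$ of this action are permuted by the dilations, and in particular by the operation of raising to the power $1+p$. They therefore have finite order, and some open subgroup $B'$ of $B$ acts unipotently. Let $U_1\subseteq U$ be the subspace of $B'$-periodic functions.

Suppose that $U\neq U_1$. By unipotence there is $u\in U\setminus U_1$ such that $u(\cdot+t)-u\in U_1$ for all $t\in B'$. This difference is a continuous additive function of $t$. So it equals $\sum_{i=1}^3t_i\chi_i$, where the $\chi_i\in U_1$ are not all zero. The function $\chi_0:=u-\sum_ix_i\chi_i$ is $B'$-periodic and vanishes outside $B$. Lemmas \ref{lem:rotate} and \ref{lem:nolinear} now give $\chi_1=\chi_2=\chi_3=0$, a contradiction.

Thus $U=U_1$, and $U$ is an ideal of the group algebra $\Q_p[B/B']$. The algebra $\Q[B/B']$ is a product of fields $\Q(\mu_{p^j})$, each of which remains a field after tensoring with $\Q_p$. Hence $U$ is spanned by $\Q$-valued functions, and these lie in $W_p(B)$.
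\end{proof}

We can now finish the proof of Proposition \ref{prop:local}. By Lemma \ref{lem:U}, $W_p(B)$ is finite-dimensional and has the same image in $A_p(B)$ as $U$. By Lemma \ref{lem:torsion}, the maximal divisible subgroup of $A_p(B)$ has finite index. Every element of this subgroup is a term of a sequence $a_0=0,a_1,a_2,\dots$ in $A_p(B)$ with $pa_{j+1}=a_j$. Such a sequence determines a continuous function $u:B\to\Z_p$ with $a_j\equiv p^{-j}u\pmod{\Z_p}$ for all $j$. Extend $u$ by zero, and let $\varphi_j\in X_3$ be a lift of $a_j$ which is $p$-integral outside $B$. Then $\|u-p^j\varphi_j\|\leq p^{-j}$, so $u\in U$. Hence every $a_j$ lies in the image of $U$, as required. \qed

\section{A Finiteness Theorem And The Rational Case}\label{sec:global}

Let $W$ be the $\Q$-span of the products $\prod_p\varphi_p(x_p)$, where $\varphi_p\in W_p$ for all $p$ and $\varphi_p=\one_{\Z_p^3}$ for almost all $p$. These are locally constant, compactly supported functions on $\mathbb A_f^3$, where $\mathbb A_f$ is the ring of finite adeles. We identify them with their restrictions to the dense subset $\Q^3$, and we write $I$ for the integral over $\mathbb A_f^3$.

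A congruent copy of $\Z^3$ inside $\Q^3$ has the form $L=g\Z^3+t$ with $g\in\Or_3(\Q)$ and $t\in\Q^3$. Its indicator function is the product of the functions $\one_{g\Z_p^3+t}$. Hence
\begin{equation}\label{eqn:copies}
\one_L\in W\qquad\text{and}\qquad I(\one_L)=1.
\end{equation}

For $B\subseteq\Q^3$, let $\cA(B)$ be the group of functions in $W$ which are integer-valued on $\Q^3\setminus B$. If $B=m^{-1}\Z^3$, we put $B_p:=m^{-1}\Z_p^3$ and $W(B):=\bigotimes_pW_p(B_p)$. By Proposition \ref{prop:local}, $W(B)$ is a finite-dimensional subspace of $W$. Its elements vanish outside $B$.

\begin{theorem}\label{thm:finite}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $I(\varphi)\in\Z$ for every $\varphi\in\cA(\emptyset)$.
\item For $B=m^{-1}\Z^3$, the subgroup $W(B)+\cA(\emptyset)$ has finite index in $\cA(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix a prime $p$ and integrate $\varphi$ over all variables $x_\ell$ with $\ell\neq p$. The result is a $p$-integral element of $W_p$. So $I(\varphi)\in\Z_p$ by \eqref{eqn:normone}.

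(2) The quotient $C$ is a torsion group, because each $\varphi\in W$ takes finitely many values. Its $p$-primary part is
\[
C\otimes\Z_{(p)}=\frac{\{\varphi\in W:\varphi\text{ is $p$-integral outside }B\}}{W(B)+\{\varphi\in W:\varphi\text{ is $p$-integral}\}}.
\]
Let $\varphi$ lie in the numerator. By density it is $p$-integral outside $\prod_\ell B_\ell$. Let $\ell\neq p$. If we fix all variables except $x_\ell$, we obtain an element of $W_\ell$ which is $p$-integral outside $B_\ell$. Apply the map of Lemma \ref{lem:projector}, for the space $W_\ell$ and the lattice $B_\ell$, in the variable $x_\ell$. This changes $\varphi$ by a $p$-integral element of $W$. After doing so for finitely many $\ell$, we may assume that
\[
\varphi\in W_p\otimes W',\qquad\text{where}\quad W':=\bigotimes_{\ell\neq p}W_\ell(B_\ell).
\]

Let $\beta_1,\dots,\beta_d$ be a $\Z$-basis of the integer-valued functions in $W'$, and write $\varphi=\sum_i\varphi_i\otimes\beta_i$. The $\beta_i$ are functions on a finite set of cosets, and they span a saturated subgroup of the integer-valued functions on this set. Each coordinate functional is therefore an integral combination of point evaluations. It follows that every $\varphi_i$ is $p$-integral outside $B_p$. Hence $C\otimes\Z_{(p)}$ is a quotient of the $d$th power of the cokernel of $W_p(B_p)\to A_p(B_p)$. By Proposition \ref{prop:local} it is finite, and it is zero when $p\nmid m$.
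\end{proof}

Call a function on a subset of $\Q^3$ \emph{locally finite} if it is nonzero at only finitely many points of $m^{-1}\Z^3$ for each $m\in\N$.

\begin{theorem}\label{thm:rational}
Let $k\geq2$, and let $T\subseteq\Q^3$ be contained in a finite union of lines. Every locally finite function $f_0:T\to\{0,1,1-k\}$ extends to a locally finite function $f:\Q^3\to\{0,1,1-k\}$ such that
\begin{equation}\label{eqn:pairing}
\sum_{x\in\Q^3}f(x)\varphi(x)=I(\varphi)\qquad\text{for all }\varphi\in W.
\end{equation}
\end{theorem}

\begin{proof}
Put $B_0:=\emptyset$ and $B_j:=(j!)^{-1}\Z^3$ for $j\geq1$. Call a finitely supported function $f:B_j\to\{0,1,1-k\}$ \emph{admissible} if it agrees with $f_0$ on $T\cap B_j$ and
\begin{equation}\label{eqn:admissible}
\sum_{x\in B_j}f(x)\varphi(x)\equiv I(\varphi)\pmod\Z\qquad\text{for all }\varphi\in\cA(B_j).
\end{equation}
The empty function on $B_0$ is admissible by Theorem \ref{thm:finite} (1). We show that an admissible function $f$ on $B_j$ has an admissible extension to $B_{j+1}$.

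Let $\psi_1,\dots,\psi_d$ be a basis of $W(B_{j+1})$. By Theorem \ref{thm:finite} (2) there are $\varphi_1,\dots,\varphi_s$ with
\begin{equation}\label{eqn:generators}
\cA(B_{j+1})=\sum_{i=1}^d\Q\psi_i+\sum_{i=1}^s\Z\varphi_i+\cA(\emptyset).
\end{equation}
Choose $N\in\N$ such that all $\psi_i$ and $\varphi_i$ are $N\Z^3$-periodic. Write $B_{j+1}\setminus B_j$ as a finite disjoint union of cosets $y_\nu+N\Z^3$, and put
\[
\lambda(\varphi):=I(\varphi)-\sum_{x\in B_j}f(x)\varphi(x).
\]
Consider the following system in the unknowns $a_\nu$ and $b_i$:
\begin{equation}\label{eqn:system}
\sum_\nu a_\nu\psi_i(y_\nu)=\lambda(\psi_i)\quad(1\leq i\leq d),\qquad\sum_\nu a_\nu\varphi_i(y_\nu)+b_i=\lambda(\varphi_i)\quad(1\leq i\leq s).
\end{equation}
A finite rational linear system has an integral solution if and only if every rational combination of its equations which has integral coefficients on the left has an integer on the right \cite[Corollary 4.1a]{Schrijver}. Take such a combination. The coefficients of the $b_i$ show that the multipliers of the last $s$ equations are integers. The corresponding combination $\varphi$ of the $\psi_i$ and $\varphi_i$ therefore lies in $\cA(B_{j+1})$. The coefficients of the $a_\nu$ show that $\varphi$ is also integer-valued on $B_{j+1}\setminus B_j$. So $\varphi\in\cA(B_j)$, and $\lambda(\varphi)\in\Z$ by \eqref{eqn:admissible}. Hence \eqref{eqn:system} has a solution in integers.

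Each coset $y_\nu+N\Z^3$ has infinitely many points outside $T$, and $f_0$ is nonzero at only finitely many of its points. Moreover, every integer is a finite sum of terms $1$ and $1-k$. We can thus define $f$ on this coset so that it has finite support, takes the permitted values, agrees with $f_0$ on $T$, and has sum $a_\nu$. The resulting function on $B_{j+1}$ is admissible by \eqref{eqn:generators}, \eqref{eqn:system} and Theorem \ref{thm:finite} (1).

By induction we obtain a locally finite function $f$ on $\Q^3$. Any $\varphi\in W$ vanishes outside some $B_j$. Then all its rational multiples lie in $\cA(B_j)$, and \eqref{eqn:admissible} gives \eqref{eqn:pairing}.
\end{proof}

\section{Steinhaus functions on \texorpdfstring{$\R^3$}{R3} and the proof of Theorem \ref{thm:main}}\label{sec:proof}

By a \emph{frame} we mean the image of $\Q^3$ under an isometry of $\R^3$. Every point of $\R^3$, and every congruent copy of $\Z^3$, lies in a frame. If $x\neq y$ lie in a frame, then the frame meets the line through them in exactly the set $x+\Q(y-x)$.

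We shall treat the frames one at a time. The method used to order them is that of Davies \cite{Davies}. Arguments of this kind were applied to Steinhaus problems in \cite{Komjath,Schmerl,JM}.

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The intersection of two distinct frames is contained in a line.
\item The frames can be well-ordered so that, for every frame $V$, the points of $V$ which lie in earlier frames are covered by finitely many earlier frames.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that an isometry takes three noncollinear points of $\Q^3$ into $\Q^3$. Its linear part $g$ takes two independent rational vectors $u,u'$ to rational vectors. Then $g(u\times u')=\pm\,gu\times gu'$ is rational as well. So $g$ is rational, and the isometry maps $\Q^3$ onto itself.

(2) For each pair $x\neq y$ which lies in some frame, fix one such frame $V(x,y)$. Call a family $\cF$ of frames, with union $P$, \emph{closed} if
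\begin{itemize}[leftmargin=2em]
\item it contains $V(x,y)$ for all $x,y\in P$ for which this is defined, and
\item it contains every frame through three noncollinear points of $P$.
\end{itemize}
Frames are countable. By (1), the least closed family containing a given family $\cF$ therefore has cardinality at most $\max(\#\cF,\aleph_0)$. The union of a chain of closed families is closed.

Let $\cF$ be closed and let $V\notin\cF$. Then $V\cap P$ is collinear. If it contains two points $x\neq y$, then it lies in $x+\Q(y-x)\subseteq V(x,y)$. So $V\cap P$ is either empty or contained in a single member of $\cF$.

We prove by induction on $\kappa=\#\cF$ that every closed family $\cF$ has a well-ordering with the property in (2). If $\cF$ is countable, any ordering of type at most $\omega$ works. Otherwise write $\cF$ as the union of an increasing chain $(\cF_\alpha)_{\alpha<\kappa}$ of closed families of cardinality less than $\kappa$, with $\cF_0=\emptyset$ and with unions taken at limit ordinals. By induction each $\cF_{\alpha+1}$ has a suitable well-ordering $<_\alpha$. Order the layers $\cF_{\alpha+1}\setminus\cF_\alpha$ by $\alpha$, and order each layer by $<_\alpha$.

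Let $V\in\cF_{\alpha+1}\setminus\cF_\alpha$. Its predecessors are precisely the members of $\cF_\alpha$ together with its $<_\alpha$-predecessors. The points of $V$ in frames of the first kind are covered by at most one of them. The points in frames of the second kind are covered by finitely many of them. This completes the induction. The claim follows, since the family of all frames is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\leq2$ the indicator function of a Steinhaus set is an integral Steinhaus function, so it remains to prove (1) and (2).

(1) Order the frames as in Lemma \ref{lem:order}, and identify each of them with $\Q^3$ by a fixed isometry. We define $f$ by transfinite recursion, so that on each frame it is locally finite and satisfies \eqref{eqn:pairing}.

Suppose that this has been done for all frames before $V$. The set of points of $V$ where $f$ is already defined is
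\[
T=(V\cap V_1)\cup\dots\cup(V\cap V_s)
\]
for some earlier frames $V_1,\dots,V_s$. By Lemma \ref{lem:order} (1), each $V\cap V_i$ is empty, a point, or a set $x+\Q(y-x)$. Its intersection with $m^{-1}\Z^3$, in the coordinates of $V$, is therefore empty, a point, or an arithmetic progression. Such a set lies in $(m')^{-1}\Z^3$, in the coordinates of $V_i$, for some $m'\in\N$. Hence $f|_T$ is locally finite in the coordinates of $V$, and Theorem \ref{thm:rational} extends it to $V$.

This produces a function $f:\R^3\to\{0,1,1-k\}$. Any congruent copy $L$ of $\Z^3$ lies in a frame, and in $m^{-1}\Z^3$ for some $m$ in the coordinates of that frame. So $f$ has finite support on $L$, and $\sum_{x\in L}f(x)=1$ by \eqref{eqn:copies} and \eqref{eqn:pairing}. Both nonzero values of $f$ are congruent to $1$ modulo $k$, which gives the statement about $S$.

(2) Let $D_4\subset\Z^4$ be the lattice of vectors with even coordinate sum, and put $h=\frac12(1,1,1,1)$. The lattice $L_2:=D_4\cup(D_4+h)$ has the orthonormal basis
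\[
h,\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,-1,-1,1).
\]
Reflecting $L_2$ in the first coordinate and translating by $e_1$ gives $L_3:=(D_4+e_1)\cup(D_4+h)$. With $L_1:=\Z^4$ we obtain three congruent copies of $\Z^4$ which satisfy
\[
\one_{L_1}+\one_{L_2}-\one_{L_3}=2\cdot\one_{D_4}.
\]
Hence the sums of $f$ over the three copies $L_i\times\Z^{n-4}$ of $\Z^n$ cannot all be odd.
\end{proof}

\end{document}
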